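\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\Br{{\mathrm{Br}}}
\def\Gal{{\mathrm{Gal}}}
\def\Hom{{\mathrm{Hom}}}
\def\Spec{{\mathrm{Spec}}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\AA{{\mathbf{A}}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\et{\mathrm{\acute et}}

\title{Algebraic points in the Brauer--Manin set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=15pt
\maketitle

\section{Introduction}

Much of the interest of the Brauer--Manin obstruction comes from the
hope that it can be computed. Algorithms are known for several classes
of varieties, mostly with torsion-free geometric Picard group, see
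\cite{KT1,KT2,HKT,PTL}. Whether there is one for all smooth projective
varieties over $\Q$ is an open question. For rational points the answer
is now known to be negative: this was announced by OpenAI \cite{OAI},
and Bhargava and Burungale \cite{BB} proved that $\Z$ is Diophantine
in $\Q$. That does not settle the question for the obstruction, since
a variety $X$ with $X(\Q)=\emptyset$ can have a non-empty Brauer--Manin
set $X(\AA)^\Br$, and even a non-empty \'etale Brauer--Manin set
$X(\AA)^{\et,\Br}$, see \cite{Po,HaSk,CPS}.

The obstruction can be formed with completions or with henselisations.
For a place $v$ let $\Q_v^h$ be the field of elements of $\Q_v$ that
are algebraic over $\Q$, that is, the henselisation or the real closure
of $\Q$ at $v$. We call the points of $X(\Q_v^h)$ {\em algebraic}.
For a smooth projective variety $X$ over $\Q$ we write
$$X(\AA^h)=\prod_v X(\Q_v^h),\qquad
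X(\AA^h)^\Br=X(\AA^h)\cap X(\AA)^\Br,$$
and we define $X(\AA^h)^{\et,\Br}$ in the same way.
Algebraic points are dense in each $X(\Q_v)$. So a finite subgroup of
$\Br(X)$ gives an obstruction on $X(\AA^h)$ if and only if it gives one
on $X(\AA)$, and one might expect the choice to be immaterial.

We show that for the whole Brauer group the two obstructions are
different, and that the henselian one cannot be computed.

\begin{theo}\label{A}
No algorithm decides, for a smooth, projective and geometrically
integral variety $X$ over $\Q$, whether $X(\AA^h)^\Br$ is empty.
This remains true if $X$ is known in advance to satisfy
$X(\Q)=\emptyset$ and $X(\AA)^{\et,\Br}\not=\emptyset$.
\end{theo}

This is deduced from \cite{BB} and from the following construction,
which does not depend on that paper. We write $\Z_{(p)}=\Q\cap\Z_p$.

\begin{theo}\label{B}
Fix a prime $p$. There is an algorithm which attaches to a polynomial
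$F\in\Z[x_1,\ldots,x_n]$ a smooth, projective and geometrically integral
variety $X$ over $\Q$ with the following properties:

$(i)$ $X(\Q)=\emptyset$;

$(ii)$ each of the sets $X(\AA)^\Br$ and $X(\AA)^{\et,\Br}$ is non-empty
if and only if $F$ has a zero in $\Z_p^n$;

$(iii)$ each of the sets $X(\AA^h)^\Br$ and $X(\AA^h)^{\et,\Br}$ is
non-empty if and only if $F$ has a zero in $\Z_{(p)}^n$.
\end{theo}

For $F=x^2-x+p$ we obtain a counterexample to the Hasse principle which
escapes the \'etale Brauer--Manin obstruction, but is explained by
transcendence: the Brauer--Manin set contains no algebraic ad\`ele.

The proof runs as follows. By an observation of Scharaschkin
\cite{Sch}, see also \cite{St}, the Brauer group of an abelian variety
$A$ with finite Shafarevich--Tate group confines an adelic point to the
closure of $A(\Q)$. For a projective scheme $V\to A$ this is the
Mordell--Weil sieve, a condition on a tuple of indices in $\hat\Z$.
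Poonen's idea \cite{Po} of working over a base with one rational point
lets us turn any such sieve into the Brauer--Manin set of a smooth
variety, however singular or reducible $V$ may be.

With this freedom we can force the indices to lie in the factor $\Z_p$
of $\hat\Z$. The corresponding points are then torsion at all primes
$q\not=p$, and Kummer theory tells us which configurations of torsion
points occur as $q$ varies. A family of plane quartics expresses the
condition that whenever two of these points coincide, so do two others.
This condition defines multiplication on the indices. It is a
profinite version of the support problem of Corrales-Rodrig\'a\~nez and
Schoof \cite{CS}; the passage from divisibility in a group of rank two
to multiplication is familiar from the work of Kim and Roush \cite{KR}
and Eisentr\"ager \cite{Ei} on function fields. Finally, a $p$-adic
integer which multiplies five independent algebraic points of an
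elliptic curve into algebraic points must be rational. This is an
elliptic six exponentials theorem, and we use it as Serre uses the
multiplicative one in \cite[Ch.~III]{Se68}.

We do not know whether the emptiness of the usual set $X(\AA)^\Br$ is
decidable. What we prove in this direction is that an algorithm for it
would decide the validity of homogeneous polynomial relations between
$p$-adic elliptic logarithms of algebraic points.

In Section \ref{sieve} we relate Brauer--Manin sets to the
Mordell--Weil sieve. The elliptic curves and the primes that we need
are chosen in Section \ref{ec}. They are used in Section \ref{ring} to
encode polynomial equations over $\Z_p$. Theorems \ref{A} and \ref{B}
are proved in Section \ref{alg}, and Section \ref{varia} is devoted to
the usual Brauer--Manin set.

\section{Brauer--Manin sets and the Mordell--Weil sieve}\label{sieve}

We begin with a Bertini argument of the kind used in \cite{AK}.

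\begin{lem}\label{bertini}
Let $A$ be an abelian variety and let $B$ be an elliptic curve over
$\Q$. Let $V$ be a reduced projective $\Q$-scheme with a morphism to
$A$. One can construct integers $N$, $n$ and smooth projective schemes
$$B^N\times A\times\P^n=X_0\supset X_1\supset\ldots\supset X_k=X,$$
each an ample divisor in the preceding one, such that $\dim(X)\geq4$
and the reduced fibre of $X\to B^N$ over $0$ is isomorphic to $V$ as an
$A$-scheme.
\end{lem}
{\em Proof.} Embed $V$ over $A$ into $Y=A\times\P^n$, with $n\geq2$.
Put $\delta=\dim(Y)$, $k=\delta+1$ and $N=2\delta+1$, and identify $Y$
with $\{0\}\times Y\subset X_0$. Let $\mathcal I$ be the ideal sheaf of
$V$ in $X_0$. Choose an ample line bundle $\mathcal L$ such that
$\mathcal I\otimes\mathcal L$ is generated by its space $H$ of global
sections. For a general $(s_1,\ldots,s_k)\in H^k$ define $X_i$ by
$s_1=\ldots=s_i=0$.

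The linear system $H$ has no base points outside $V$. By Bertini's
theorem $X_i\setminus V$ is smooth of codimension $i$, and $X_k$ does
not meet $Y\setminus V$ because $k>\delta$. At a geometric point $y$ of
$V$ the differentials of the elements of $H$ span a space which
contains the conormal space of $Y$, of dimension $N$. So the tuples
whose differentials at $y$ are linearly dependent have codimension at
least $N-k+1=\delta+1>\dim(V)$. For a general tuple the differentials
are therefore independent at every point of $V$, and all the $X_i$ are
smooth of codimension $i$. We have $\dim(X)=2\delta\geq4$.

The required properties hold on a dense open subset of the affine space
$H^k$ and can be checked algorithmically, so a suitable tuple over $\Q$
can be found by enumeration. $\Box$

\medskip

Write $G=B^N\times A$. The next lemma is a standard application of the
Lefschetz theorems, cf.\ \cite[Appendix A]{PV}.

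\begin{lem}\label{lef}
The variety $X$ of Lemma \ref{bertini} is geometrically integral.
Every torsor $X'\to X$ of a finite $\Q$-group scheme has the form
$X'=X\times_GG'$ for a torsor $G'\to G$, and the map
$\Br(G')\to\Br(X')$ is surjective.
\end{lem}
{\em Proof.} The $X_i$ are geometrically connected, and by
\cite[XII, Cor.~3.5]{SGA2} the maps
$\pi_1(X)\to\pi_1(X_0)\to\pi_1(G)$ are isomorphisms. This proves all
but the last assertion. The schemes $X_i\times_GG'$ form a chain of
smooth ample divisors from $G'\times\P^n$ to $X'$. By the weak Lefschetz
theorem, restriction from $G'\times\P^n$ to $X'$ is an isomorphism on
geometric \'etale cohomology with coefficients in $\mu_j$ in degrees at
most $3$, for every $j\geq1$. The Hochschild--Serre spectral sequence
then gives $H^2(G'\times\P^n,\mu_j)\cong H^2(X',\mu_j)$. As $\Br(X')$ is
a torsion group, the Kummer sequence shows that it is a quotient of
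$\Br(G'\times\P^n)=\Br(G')$. $\Box$

\medskip

Now suppose that $A=E_1\times\ldots\times E_r$, where each $E_i$ is an
elliptic curve with finite Shafarevich--Tate group and $E_i(\Q)$ is
infinite cyclic with generator $\gamma_i$. For a prime $q$ the
profinite group $E_i(\Q_q)$ is a $\hat\Z$-module. Thus
$m=(m_1,\ldots,m_r)\in\hat\Z^r$ defines a point
$$m(q)=(m_1\gamma_1,\ldots,m_r\gamma_r)\in A(\Q_q).$$
By a {\em sieve} on $A$ we mean a reduced projective $\Q$-scheme $V$
with a morphism $f:V\to A$ such that $f(V(\R))=A(\R)$. We put
$$\Sigma(V)=\{m\in\hat\Z^r\ |\ m(q)\in f(V(\Q_q))
\text{ for every prime }q\}.$$

In the proof of part $(iii)$ below we follow \cite{Po,CPS} in reducing
to the Brauer groups of the covers of the base and, as in \cite{CPS},
in moving the real point within its connected component.

\begin{prop}\label{real}
Let $V$ be a sieve on $A$, and let $B$ be an elliptic curve with
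$B(\Q)=0$ and finite Shafarevich--Tate group. Let $X$ be as in Lemma
\ref{bertini}, and let $\pi:X\to A$ be the projection.

$(i)$ We have $X(\Q)=V(\Q)$.

$(ii)$ For every $(M_v)\in X(\AA)^\Br$ there is an $m\in\Sigma(V)$ such
that $\pi(M_q)=m(q)$ for all primes $q$.

$(iii)$ For every $m\in\Sigma(V)$ there is an
$(M_v)\in X(\AA)^{\et,\Br}$ such that $\pi(M_q)=m(q)$ for all primes
$q$. If all the points $m(q)$ are algebraic, then $(M_v)$ can be chosen
in $X(\AA^h)^{\et,\Br}$.
\end{prop}
{\em Proof.} Part $(i)$ follows from $B(\Q)=0$.

$(ii)$ For an elliptic curve $C$ with finite Shafarevich--Tate group,
the image of $C(\AA)^\Br$ in $\prod_qC(\Q_q)$ is the image of
$C(\Q)\otimes\hat\Z$, see \cite[Prop.~6.2.4]{Sk}. Applying this to the
factors of $B^N$ we find that $M_q\in V(\Q_q)$ for all $q$. Applying it
to the factors of $A$ we find $m$.

$(iii)$ For each $q$ choose $M_q\in V(\Q_q)$ above $m(q)$. A scheme of
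finite type over $\Q_q^h$ with a $\Q_q$-point has a $\Q_q^h$-point
\cite{Gr}, so we can take $M_q$ to be algebraic when $m(q)$ is.
Choose a sequence in $\Z^r$ converging to $m$ such that the
corresponding points $a_j\in A(\Q)$ converge in $A(\R)$, and choose
$M_\infty\in V(\R)$ above the limit. The image of $(M_v)$ in $G(\AA)$
is then the limit of the rational points $(0,a_j)$.

Let $X'=X\times_GG'$ be a torsor as in Lemma \ref{lef}. Only finitely
many twists of $G'\to G$ have adelic points \cite[Prop.~5.3.2]{Sk}.
After twisting and passing to a subsequence we may assume that the
points $(0,a_j)$ lift to points of $G'(\Q)$ which converge in the
compact space $G'(\AA)$. Their limit $(N_v)$ is orthogonal to
$\Br(G')$. The pairs $(M_v,N_v)$ form an adelic point of $X'$ above
$(M_v)$, and it is orthogonal to $\Br(X')$ by Lemma \ref{lef}. Hence
$(M_v)\in X(\AA)^{\et,\Br}$.

Paths in $X(\R)$ starting at $M_\infty$ lift to $X'(\R)$, and Brauer
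classes are constant along paths. So we can replace $M_\infty$ by an
algebraic point in the same connected component of $X(\R)$. $\Box$

\section{Reductions of points on an elliptic curve}\label{ec}

\subsection{Choice of data}\label{data}

From now on we fix a prime $p$. Let $E$ be the curve $y^2+y=x^3-x$ of
conductor $37$. It has no complex multiplication, its analytic rank is
$1$, and $E(\Q)$ is infinite cyclic with generator $P_0=(0,0)$.
The image of the Galois representation on the torsion of $E$ has index
$2$ in $\GL_2(\hat\Z)$; it contains every element of $\SL_2(\hat\Z)$
whose reduction modulo $2$ has odd order \cite[\S5.5]{Se72}. In
particular, $E[\ell]$ is irreducible for every prime $\ell$, so no
quadratic twist of $E$ has a non-zero rational torsion point.

By \cite{BFH} and \cite[Thm.~B]{FH}, the curve $E$ has a quadratic twist
of analytic rank $0$, and there are infinitely many quadratic fields in
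which $p$ splits and for which the twist of $E$ has analytic rank $1$.
By \cite{GZ,Ko}, an elliptic curve over $\Q$ of analytic rank at most
$1$ has finite Shafarevich--Tate group, and its rank equals its
analytic rank. So we can fix

a quadratic twist $B$ of $E$ with $B(\Q)=0$;

a twist $E'$ of $E$ by a quadratic field $K$ such that $E'(\Q)$ is
infinite cyclic, with generator $P_0'$,

\noindent in such a way that $E$, $E'$ and $B$ have finite
Shafarevich--Tate groups. We identify $E'$ with $E$ over $K$. The
$x$-coordinate $\xi:E\to\P^1$ then also defines a morphism
$\xi:E'\to\P^1$ over $\Q$. The points $P_0$ and $P_0'$ generate a
subgroup $\Gamma\subset E(K)$ which is free of rank $2$, since
$\Gal(K/\Q)$ acts on them by different characters.

Let $z=-x/y$ be the usual local parameter of $E$ at the origin. Choose
an integer $h\geq1$ such that the points
$$P=hP_0,\qquad P'=hP_0'$$
lie in pro-$p$ subgroups of $E(\Q_p)$ and $E'(\Q_p)$, respectively, and
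$z(P)\in p^3\Z_p$. The maps $x\mapsto xP$ and $x\mapsto xP'$ are
injective on $\Z_p$, and $\Z_pP$ is open in $E(\Q_p)$.

Let $S_0$ be the set consisting of $2$, $37$, $p$ and the primes
ramified in $K$. Choose a prime $c\notin S_0$. Let $S$ be obtained from
$S_0$ by adding the primes dividing $c(c+1)$ and the primes less than
$60$. Let $d$ be a product of two distinct primes congruent to $1$
modulo $8\prod_{q\in S}q$. Thus $d$ is a square in $\R$ and in $\Q_q$
for all $q\in S$.

We always regard $\Z_p$ as a direct factor of $\hat\Z$. So for
$a\in\Z_p$ and a prime $q\not=p$ the point $aP_0\in E(\Q_q)$ is a
torsion point whose order is a power of $p$, and the same holds for
$aP_0'\in E'(\Q_q)$.

\subsection{Kummer theory}

Let $T_\ell$ be the $\ell$-adic Tate module of $E$. A compatible choice
of $\ell$-power division points of $P_0$ and $P_0'$ defines a
homomorphism
$$\rho_\ell:\Gal(\bar\Q/K)\longrightarrow
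\Hom(\Gamma,T_\ell)\rtimes\GL(T_\ell).$$
Its image is open, by the theorems of Serre \cite{Se68} and Bashmakov
\cite{Ba}; see also \cite{Be}. We apply this in the usual way, cf.\
\cite{Pi}.

\begin{lem}\label{kummer}
Let $L$ be a finite Galois extension of $\Q$ containing $K$, and let
$\sigma\in\Gal(\bar\Q/K)$ satisfy $\rho_\ell(\sigma)=(\kappa_0,1)$.
Let $\kappa\in\Hom(\Gamma,T_\ell)$ be sufficiently close to $\kappa_0$.
For every sufficiently large $n$ there are infinitely many primes $q$
with an embedding $K\subset\Q_q$ such that

the Frobenius class of $q$ in $\Gal(L/\Q)$ contains $\sigma|_L$;

there is an isomorphism $E(\Q_q)\otimes_{\hat\Z}\Z_\ell\cong
T_\ell/\ell^n$ which sends each $R\in\Gamma$ to $\kappa(R)$.
\end{lem}
{\em Proof.} The image under $\rho_\ell$ of the coset
$\sigma\Gal(\bar\Q/L)$ is an open neighbourhood of $(\kappa_0,1)$. Hence
this coset contains an element $\tau$ with
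$\rho_\ell(\tau)=(\kappa,1+\ell^n)$. By Chebotarev's theorem infinitely
many primes of $K$ of degree $1$, above primes
$q\notin S_0\cup\{\ell\}$, have a Frobenius element $\varphi$ such that
$\varphi|_L=\tau|_L$ and
$\rho_\ell(\varphi)\equiv\rho_\ell(\tau)\bmod\ell^{n+1}$. Then
$(\varphi-1)T_\ell=\ell^nT_\ell$. Reduction modulo $q$ and the Kummer
map give isomorphisms
$$E(\Q_q)\otimes_{\hat\Z}\Z_\ell\cong E(\F_q)\otimes\Z_\ell\cong
H^1(\F_q,T_\ell)=T_\ell/(\varphi-1)T_\ell,$$
under which $R$ goes to the value of its Kummer cocycle at $\varphi$.
This value is $\kappa(R)$ modulo $\ell^n$. $\Box$

\begin{prop}\label{test}
Let $j$ be a positive integer.

$(i)$ For every prime $\ell\not=p$ there is a prime $q\not=\ell$ with
$K\subset\Q_q$ such that $d$ is not a square in $\Q_q$,
$E(\Q_q)[p]=0$, and the $\ell$-primary components of $P_0$ and $P_0'$
in $E(\Q_q)$ have order at least $\ell^j$.

$(ii)$ For all $a,b\in\Z_p^*$ there is a prime $q\not=p$ with
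$K\subset\Q_q$ such that neither $c$ nor $d$ is a square in $\Q_q$, and
$aP_0=bP_0'$ is a point of $E(\Q_q)$ of order at least $p^j$.
\end{prop}
{\em Proof.} $(i)$ Let $g\in\SL_2(\Z_p)$ have trace $1$. Then
$\det(g-1)=1$, and for $p=2$ the reduction of $g$ has order $3$. So
there is a $\sigma\in\Gal(\bar\Q/\Q)$ which acts as $g$ on $T_p$ and
trivially on all other Tate modules of $E$. It fixes all roots of
unity, hence it fixes $K$. The field $K(E[p],E[\ell^\infty])$ is
unramified outside $S_0\cup\{\ell\}$, whereas $d$ has two prime factors
outside $S_0$. Therefore, without changing $\sigma$ on this field, we
can arrange that $\sigma(\sqrt d)=-\sqrt d$. Apply Lemma \ref{kummer}
with $L=K(E[p],\sqrt d)$, with $\kappa$ such that $\kappa(P_0)$ and
$\kappa(P_0')$ are non-zero, and with $n$ large.

$(ii)$ The fixed field of the kernel of $\rho_p$ is unramified outside
$S_0$, so it meets $\Q(\sqrt c,\sqrt d)$ only in $\Q$. Thus some
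$\sigma$ in this kernel changes the signs of $\sqrt c$ and $\sqrt d$.
Take a non-zero $s\in T_p$ close to $0$, and define $\kappa$ by
$\kappa(P_0)=bs$ and $\kappa(P_0')=as$. Apply Lemma \ref{kummer} with
$\ell=p$, $L=K(\sqrt c,\sqrt d)$ and $n$ large. $\Box$

\section{Equations over $\Z_p$}\label{ring}

In this section $A$ is a product of $r$ curves, each of which is $E$
with the generator $P_0$ or $E'$ with the generator $P_0'$.
Accordingly, each coordinate of $\hat\Z^r$ is of type $E$ or of type
$E'$. A subset of $\hat\Z^r$ is called {\em sieved} if it is
$\Sigma(V)$ for some sieve $V$ on $A$.

Taking fibre products, with their reduced structure, we see that a
finite intersection of sieved sets is sieved. In the same way, the
inverse image of a sieved set is sieved under any $\Z$-linear map which
does not mix the two types of coordinates, for such a map comes from a
homomorphism of abelian varieties.

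\subsection{Two simple sieves}

\begin{lem}\label{simple}
$(i)$ For any closed subscheme $Z\subset A$ the set of $m\in\hat\Z^r$
such that $m(p)\in Z(\Q_p)$ is sieved. The sieve can be chosen so that
all its rational points lie above $Z$.

$(ii)$ For $A=E$ or $A=E'$ the subset $\Z_p\subset\hat\Z$ is sieved.
The sieve can be chosen so that all its rational points lie above $0$.
\end{lem}
{\em Proof.} $(i)$ Let $C$ be the conic over $\Q$ which has points in
all completions except $\Q_p$ and $\R$. Let $k$ be an imaginary
quadratic field in which $p$ splits, and let $W$ be the Weil
restriction of $C\times_\Q k$ to $\Q$. The set
$W(\Q_v)=C(k\otimes\Q_v)$ is empty if and only if $v=p$. We take $V$ to
be the disjoint union of $Z_{\mathrm{red}}$ and $A\times W$.

$(ii)$ Let $\Delta$ be the disjoint union of the finite schemes
$A[p]\setminus\{0\}$ and $\Spec\,\Q(\sqrt d)$. It has real points but no
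rational point. Let $V$ be the disjoint union of $\{0\}$ and
$A\times\Delta$. Then $m\in\Sigma(V)$ if and only if $m(q)=0$ for all
primes $q$ with $\Delta(\Q_q)=\emptyset$. For such a prime we have
$q\not=p$ and $A(\Q_q)[p]=0$, which shows that $\Z_p\subset\Sigma(V)$.
Conversely, let $m\in\Sigma(V)$ and let $\ell\not=p$. The primes of
Proposition \ref{test} $(i)$ show that the $\ell$-adic component of $m$
is divisible by $\ell^j$ for every $j$. Hence $m\in\Z_p$. $\Box$

\subsection{Multiplication}

Consider the ternary quartic form
$$\Phi=(t_1^2-ct_0^2)^2-c\,(t_2^2-ct_0^2)^2.$$

\begin{lem}\label{quartic}
$(i)$ If $c$ is not a square in $\Q_q$, then the plane curve $\Phi=0$
has no $\Q_q$-point.

$(ii)$ If $q\notin S$ and $\lambda\in\Z_q^*$, then the plane curve
$\Phi=\lambda t_0^4$ has a $\Q_q$-point.
\end{lem}
{\em Proof.} $(i)$ At a zero of $\Phi$ both brackets vanish, and then
$t_0=t_1=t_2=0$.

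$(ii)$ We first check that the curve is integral over $\bar\F_q$. It
does not contain the line $t_0=0$. Its affine part is the cover of the
smooth conic $U_1^2-cU_2^2=\lambda$ given by $t_1^2=U_1+c$ and
$t_2^2=U_2+c$. The functions $U_1+c$ and $U_2+c$ have simple poles at
infinity, so they are not squares. Their zeros are cut out by two
distinct lines. If their product were a square, both lines would be
tangent to the conic, which means that $\lambda=c^2=-c^3$. This is
impossible as $q$ does not divide $c(c+1)$.

The normalisation of a geometrically integral plane quartic over $\F_q$
has at least $q+1-6\sqrt q$ points over $\F_q$, and at most $6$ of them
lie above singular points. Since $q>60$ there is a smooth $\F_q$-point,
and we conclude by Hensel's lemma. $\Box$

\begin{prop}\label{mult}
There is a sieve $V$ on $A=E\times E'\times E\times E'$ such that for
$a,b,u,v\in1+p^2\Z_p\subset\Z_p$ we have
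$$(a,b,u,v)\in\Sigma(V)\quad\Longleftrightarrow\quad av=bu.$$
\end{prop}
{\em Proof.} Write a point of $A$ as $(R,R',U,U')$, and put
$\xi(R)=(\alpha_0:\alpha_1)$ and $\xi(R')=(\beta_0:\beta_1)$. For
$i,k\in\{0,1\}$ define $V_{ik}\subset A\times\P^2$ by
$$\alpha_i\beta_k\,\Phi=(\alpha_0\beta_1-\alpha_1\beta_0)\,t_0^4.$$
Define $V_*\subset A$ by $\xi(U)=\xi(U')$. Let $V$ be the disjoint union
of these five schemes, taken with their reduced structure, and of
$A\times\Spec\,\Q(\sqrt d)$. Thanks to the last component the map
$V\to A$ is surjective on real points, and on $\Q_q$-points for
$q\in S$. At a prime $q\not=p$ we have to consider the torsion points
$$R=aP_0,\quad R'=bP_0',\quad U=(u/a)R,\quad U'=(v/b)R'.$$

Suppose that $av=bu$, and let $q\notin S$. If $\xi(R)$ and $\xi(R')$
have different reductions in $\P^1(\F_q)$, then in primitive coordinates
$\alpha_0\beta_1-\alpha_1\beta_0$ is a unit, and so is one of the
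products $\alpha_i\beta_k$. By Lemma \ref{quartic} $(ii)$ our point
lifts to $V_{ik}(\Q_q)$. If the reductions are equal, then $R$ has the
same reduction as $\pm R'$ over the field $K\Q_q$. Reduction is
injective on $p$-primary torsion, so $R=\pm R'$. Since $u/a=v/b$ we get
$U=\pm U'$, and our point lies in $V_*(\Q_q)$. Thus
$(a,b,u,v)\in\Sigma(V)$.

Conversely, suppose that $(a,b,u,v)\in\Sigma(V)$. Let $j\geq2$ and take
$q$ as in Proposition \ref{test} $(ii)$, so that $R=R'$ is a torsion
point of order at least $p^j$. The pole of $\xi$ is the origin and its
zeros are the points $\pm P_0$ of infinite order. Hence all the products
$\alpha_i\beta_k$ are non-zero, and the fibre of each $V_{ik}$ over our
point is the curve $\Phi=0$. This curve has no $\Q_q$-point by Lemma
\ref{quartic} $(i)$. As $d$ is not a square in $\Q_q$, our point must
lie in $V_*$. So $(u/a)R=\pm(v/b)R$, whence $bu\equiv\pm av\bmod p^j$.
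The minus sign is excluded because $bu+av\equiv2\bmod p^2$. Since $j$ is
arbitrary we obtain $av=bu$. $\Box$

\subsection{Systems of equations}

A finite system of equations in $x_1,\ldots,x_n$ is called
{\em elementary} if each equation has one of the forms
$$x_i=1,\qquad x_i+x_j=x_k,\qquad x_i\cdot x_j=x_k.$$
Let $J$ be the set of indices $j$ such that $x_j$ occurs as the second
factor in an equation of the third form. A polynomial equation with
integer coefficients becomes an elementary system if we introduce a new
unknown for each step in the evaluation of the polynomial. The new
unknowns are polynomials with integer coefficients in the old ones.

\begin{prop}\label{system}
Suppose we are given an elementary system in $n$ unknowns and a closed
subscheme $Z\subset E^n$. Let $\Xi$ be the set of solutions
$x\in\Z_p^n$ of the system such that the point
$xP=(x_1P,\ldots,x_nP)$ of $E(\Q_p)^n$ lies on $Z$. One can construct a
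smooth, projective and geometrically integral variety $X$ with
$X(\Q)=\emptyset$, and a morphism $g:X\to E^n$, with the following
properties.

$(i)$ If $(M_v)\in X(\AA)^\Br$, then $g(M_p)=xP$ for some $x\in\Xi$.

$(ii)$ If $x\in\Xi$, then $xP=g(M_p)$ for some
$(M_v)\in X(\AA)^{\et,\Br}$. If moreover $xP$ is algebraic and
$x_j\in\Z_{(p)}$ for all $j\in J$, then $(M_v)$ can be chosen in
$X(\AA^h)^{\et,\Br}$.
\end{prop}
{\em Proof.} We use coordinates $e,x_1,\ldots,x_n$ of type $E$ and
coordinates $e'$ and $x_j'$, for $j\in J$, of type $E'$. We impose three
groups of conditions, each of which defines a sieved set.

First, by Lemma \ref{simple} $(ii)$, we ask that all coordinates lie in
$\Z_p$.

Next, by Lemma \ref{simple} $(i)$, we ask that in $E(\Q_p)$ and
$E'(\Q_p)$ we have
$$h(eP_0)=P,\qquad h(e'P_0')=P',\qquad
\big(h(x_1P_0),\ldots,h(x_nP_0)\big)\in Z.$$
These conditions say that $e$ and $e'$ are the unit of $\Z_p$ and that
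$xP\in Z$. In the same way we impose the equations $x_i=1$ and
$x_i+x_j=x_k$ of the system, in the form $x_iP=P$ and $x_iP+x_jP=x_kP$.

Finally, for each equation $x_i\cdot x_j=x_k$ we ask that the quadruples
$$(e,\ e',\ e+p^2x_j,\ e'+p^2x_j'),$$
$$(e+p^2x_i,\ e',\ e+p^2(x_i+x_j)+p^4x_k,\ e'+p^2x_j')$$
belong to the sieved set of Proposition \ref{mult}. Given the previous
conditions, the first requirement means that $x_j'=x_j$. The second then
means that
$$(1+p^2x_i)(1+p^2x_j)=1+p^2(x_i+x_j)+p^4x_k,$$
that is, $x_ix_j=x_k$.

The fibre product $V$ of all these sieves therefore has $\Sigma(V)$ in
bijection with $\Xi$. It has no rational point: by Lemma \ref{simple}
the image $R\in E(\Q)$ of such a point in the factor indexed by $e$
would satisfy both $R=0$ and $hR=P$. Let $X$ be the variety of
Proposition \ref{real}, and let $g$ be the projection to $E^n$ followed
by multiplication by $h$.

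Everything now follows from Proposition \ref{real}, once we check that
under the last assumption of $(ii)$ the element $m\in\Sigma(V)$
corresponding to $x$ has all its points $m(q)$ algebraic. For
$q\not=p$ they are torsion points. The coordinates of $h\cdot m(p)$ are
$P$, $P'$, the points $x_iP$, and the points $x_jP'$ for $j\in J$. The
last of these are algebraic because a non-zero multiple of each is a
rational point. So $m(p)$ is algebraic. $\Box$

\section{Algebraic points}\label{alg}

\subsection{A transcendence lemma}

The following statement is a $p$-adic elliptic version of the six
exponentials theorem. We include the proof, which is by Schneider's
method as presented in \cite[Ch.~II]{La}.

\begin{lem}\label{six}
Let $u_1,\ldots,u_5\in\Z_p$ be linearly independent over $\Q$, and let
$x\in\Z_p$. If the ten points $u_kP$ and $xu_kP$ of $E(\Q_p)$ are
algebraic, then $x\in\Z_{(p)}$.
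\end{lem}
{\em Proof.} Assume that $x$ is irrational. Let $L\subset\Q_p$ be a
number field over which the ten points are defined. For $t\in\Z_p$ put
$f_1(t)=z(tP)$ and $f_2(t)=z(xtP)$. Since $z(P)\in p^3\Z_p$, the
exponential of the formal group of $E$ expresses $f_1$ and $f_2$ as
power series which converge and are bounded by $1$ on the disc
$|t|_p\leq p$ of $\mathbb C_p$.

These series are algebraically independent. Otherwise the subgroup of
$E(\Q_p)^2$ formed by the points $(tP,xtP)$ would lie in a proper
algebraic subgroup of $E^2$. As $E$ has no complex multiplication, this
would give $a+bx=0$ for some non-zero $(a,b)\in\Z^2$.

For $M\geq1$ let $\Omega_M$ be the set of the $M^5$ numbers
$\sum n_ku_k$ with integers $1\leq n_k\leq M$. The canonical height is a
quadratic form, so for $t\in\Omega_M$ the numbers $f_1(t),f_2(t)\in L$
have logarithmic height $O(M^2)$. Here and below the implied constants
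depend only on $L$ and the ten points.

Let $N$ be large, and let $D$ be the least integer with
$D^2\geq2[L:\Q]N^5$. We look for a non-zero polynomial $H$ in two
variables with integer coefficients, of degree less than $D$ in each
variable, such that $\psi=H(f_1,f_2)$ vanishes on $\Omega_N$. This
amounts to at most $[L:\Q]N^5$ linear equations over $\Q$ in $D^2$
unknowns. After clearing denominators in each equation, the coefficients
are integers of size $\exp O(DN^2)$. By Siegel's lemma there is such an
$H$ with coefficients of size $\exp O(DN^2)$.

The power series $\psi$ is non-zero, so it has finitely many zeros in
$\Z_p$. Let $M\geq N$ be maximal such that $\psi$ vanishes on
$\Omega_M$, and take $t\in\Omega_{M+1}$ with $\psi(t)\not=0$. The series
$\psi$ is bounded by $1$ on the disc of radius $p$ and has $M^5$ zeros
in the unit disc. Dividing by the corresponding linear factors we obtain
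$$\log|\psi(t)|_p\leq-M^5\log p.$$
On the other hand, $\psi(t)$ is a non-zero element of $L$ of logarithmic
height $O(DM^2)=O(M^{9/2})$. By the product formula
$-\log|\psi(t)|_p=O(M^{9/2})$. For large $N$ this is a contradiction.
$\Box$

\subsection{Proofs of the main theorems}

By the results recalled in Section \ref{data} there are five distinct
quadratic subfields of $\Q_p$ for which the twist of $E$ has positive
rank. They give algebraic points $R_1,\ldots,R_5\in E(\Q_p)$ of infinite
order with $\xi(R_k)\in\Q$. These points are linearly independent, as
the Galois group acts on them by distinct characters. After replacing
them by multiples we have $R_k=u_kP$, where $u_1,\ldots,u_5\in\Z_p$ are
linearly independent over $\Q$. Like the data of Section \ref{data},
they are fixed once and for all.

\medskip

\noindent{\em Proof of Theorem \ref{B}.} Write the equation $F=0$ as an
elementary system. Add new unknowns $w_k$ and $w_{ki}$, for
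$1\leq k\leq5$ and $1\leq i\leq n$, and the equations
$$w_k\cdot x_i=w_{ki}.$$
Let $Z$ be defined by the conditions $\xi(w_kP)=\xi(R_k)$ for
$k=1,\ldots,5$; they say that $w_k=\pm u_k$. Let $X$ be the variety of
Proposition \ref{system}. Then $X(\Q)=\emptyset$. The set $\Xi$ is
non-empty if and only if $F$ has a zero in $\Z_p^n$, which proves $(ii)$.

Suppose that $X(\AA^h)^\Br\not=\emptyset$. By Proposition \ref{system}
$(i)$ there is an element of $\Xi$ for which all the points $w_kP$ and
$x_iw_kP$ are algebraic. Lemma \ref{six} shows that
$(x_1,\ldots,x_n)$ is a zero of $F$ in $\Z_{(p)}^n$.

Conversely, a zero of $F$ in $\Z_{(p)}^n$ extends to an element of $\Xi$
with $w_k=u_k$. Each of its coordinates is a rational multiple of $1$ or
of some $u_k$, so the corresponding points of $E(\Q_p)$ are algebraic.
The unknowns $w_k$ and $w_{ki}$ never occur as second factors, and all
the other unknowns take values in $\Z_{(p)}$. By Proposition
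\ref{system} $(ii)$ we have $X(\AA^h)^{\et,\Br}\not=\emptyset$. This
proves $(iii)$. $\Box$

\medskip

\noindent{\em Proof of Theorem \ref{A}.} By \cite[Thm.~A]{BB} the set
$\Z$ is Diophantine in $\Q$. Together with the negative solution of
Hilbert's tenth problem over $\Z$, this shows that no algorithm decides
whether a polynomial with integer coefficients has a rational zero.

The same is then true for zeros in $\Z_{(p)}$. Indeed, a rational
unknown can be replaced by a quotient $a/b$ of two unknowns in
$\Z_{(p)}$. The condition $b\not=0$ is equivalent to the solvability in
$\Z_{(p)}$ of $bs=1+y_1^2+\ldots+y_4^2$, and several equations can be
combined into one by taking the sum of their squares.

Given $F\in\Z[x_1,\ldots,x_n]$, apply Theorem \ref{B} to the polynomial
$(x_0^2-x_0+p)F$. The first factor has a root in $\Z_p$ by Hensel's
lemma, but it has no real root. So the resulting variety satisfies
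$X(\Q)=\emptyset$ and $X(\AA)^{\et,\Br}\not=\emptyset$, and
$X(\AA^h)^\Br$ is non-empty if and only if $F$ has a zero in
$\Z_{(p)}^n$. $\Box$

\begin{rem}
(1) The same proof shows that the emptiness of $X(\AA^h)^{\et,\Br}$ is
undecidable.

(2) If $\Br(X)$ is finite modulo the image of $\Br(\Q)$, then
$X(\AA)^\Br$ is open in $X(\AA)$, and so $X(\AA^h)^\Br$ is dense in it.
For such varieties the two obstructions coincide.
\end{rem}

\section{Remarks on the usual Brauer--Manin set}\label{varia}

Solvability in $\Z_p$ is decidable, so Theorem \ref{B} $(ii)$ says
nothing about the difficulty of computing $X(\AA)^\Br$. Proposition
\ref{system} gives more, because it allows algebraic conditions on the
indices and on the points at the same time. Let
$\log:E(\Q_p)\to\Q_p$ be the $p$-adic elliptic logarithm. An algebraic
point of $E(\Q_p)$ is given by its coordinates in a number field with a
specified embedding into $\Q_p$.

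\begin{prop}\label{logs}
Suppose there is an algorithm which decides, for a smooth, projective
and geometrically integral variety $X$ over $\Q$, whether $X(\AA)^\Br$
is empty. Then there is an algorithm which decides, for algebraic points
$Q_1,\ldots,Q_n\in E(\Q_p)$ and a homogeneous polynomial
$F\in\Z[x_1,\ldots,x_n]$, whether
$$F(\log Q_1,\ldots,\log Q_n)=0.$$
\end{prop}
{\em Proof.} Multiplying all the points by the index of $\Z_pP$ in
$E(\Q_p)$ we may assume that $Q_i=\lambda_iP$ with
$\lambda_i=\log Q_i/\log P\in\Z_p$. We must decide whether
$F(\lambda)=0$. Let $Z\subset E^n$ be the closed point under
$(Q_1,\ldots,Q_n)$. The set $Z(\Q_p)$ is finite and can be computed, and
the $\lambda_i$ can be computed to any precision. So we can find $k$ and
integers $a_i\equiv\lambda_i\bmod p^k$ such that $\lambda$ is the only
$x\in\Z_p^n$ with $x\equiv a\bmod p^k$ and $xP\in Z$. Write the equations
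$$F(x)=0,\qquad x_i=a_i+p^ky_i\quad(i=1,\ldots,n)$$
as an elementary system, and apply Proposition \ref{system} with the
condition $(x_1P,\ldots,x_nP)\in Z$. The resulting variety has a
non-empty Brauer--Manin set if and only if $F(\lambda)=0$. $\Box$

\begin{rem}
In particular, such an algorithm would compute the rank of any matrix of
logarithms of algebraic points of $E(\Q_p)$. For a number field $L$ in
which $p$ splits completely it would thus give the dimension of the
closure in $E(L\otimes\Q_p)$ of a finitely generated subgroup of $E(L)$.
This is the elliptic analogue of computing the defect in Leopoldt's
conjecture. We know of no unconditional algorithm even for this special
case. One would follow from the conjectural algebraic independence of
linearly independent logarithms, much as the decidability of the real
exponential field follows from Schanuel's conjecture \cite{MW}.
Proposition \ref{logs} is therefore not evidence of undecidability. It
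shows that any general method for computing the Brauer--Manin
obstruction has to deal with questions of $p$-adic transcendence.
\end{rem}

\end{document}
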